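\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\textbf{Remark}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A short proof of the stability of Hill's spherical vortex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of K. Choi's theorem that Hill's spherical vortex is stable, up to a translation, under non-negative axi-symmetric perturbations without swirl. The kinetic energy is a Newtonian energy in $\R^5$. We split off a truncated quadratic kernel, which is estimated by projecting onto the unit ball, and apply the Riesz rearrangement inequality once to what is left. The result is an explicit lower bound for the energy deficit, from which stability follows with a H\"older modulus. No compactness argument, uniqueness theorem, or equality case of a rearrangement inequality is used.
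\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Hill's spherical vortex: Hill (1894)}\ \\

Let $(r,\theta,z)$ be cylindrical coordinates in $\R^3$, and call a function axi-symmetric if it depends on $(r,z)$ only. An axi-symmetric flow without swirl has vorticity $\omega=r\xi e_\theta$ with an axi-symmetric scalar $\xi$, the relative vorticity. For such flows the incompressible Euler equations become
\begin{equation}\label{euler}
\partial_t\xi+u\cdot\nabla\xi=0,\qquad u=\mathcal K[\xi]:=\nabla\times(-\Delta)^{-1}(r\xi e_\theta),\qquad \xi|_{t=0}=\xi_0 .
\end{equation}
Hill \cite{Hill} found that
$$\xi_H=1_B,\qquad B=\{x\in\R^3\,|\,|x|<1\},$$
generates a solution which moves along the axis with speed $2/15$.

Benjamin \cite{Ben} proposed to study such vortices by maximizing the energy at fixed impulse, and Burton \cite{Bur} showed that Hill's vortex is the only maximizer, up to a translation, when the impulse and $\sup\xi$ are constrained. Nonlinear stability was proved by Choi \cite{Choi}. His proof takes the variational problem of Friedman--Turkington \cite{FT}, derives the Euler--Lagrange equation of every maximizer, identifies the maximizers by the uniqueness theorem of Amick--Fraenkel \cite{AF}, and concludes by the concentration compactness of Lions \cite{Lions}.

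Recently Abe--Woo \cite[Theorem 1.5]{AW} obtained stability again, in $L^q$ for each $1<q<\infty$ and with no smallness assumption in $L^1$. They identify the maximizers more quickly, by the Riesz inequality in $\R^5$ and its equality case \cite[Section 2.6]{AW}. Their approach to stability also goes through compactness of maximizing sequences.

In this paper we replace both steps, identification and compactness, by one inequality with a short proof.

\subsection{Main Theorems \ref{thm_patch}, \ref{thm_main}: stability of Hill's vortex}\ \\

The two statements below contain \cite[Theorems 1.1 and 1.2]{Choi}. The first concerns patches.

\begin{thm}\label{thm_patch}
Given $\varepsilon>0$, one can find $\delta>0$ with the following property. If a measurable axi-symmetric set $A_0$ lies in a cylinder $\{r<R\}$, $R<\infty$, and $\int_{A_0\triangle B}(1+r^2)\,dx\le\delta$, then the solution $1_{A_t}$ of \eqref{euler} starting from $1_{A_0}$ obeys
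$$\inf_{\tau\in\R}\int_{A_t\triangle(B+\tau e_z)}(1+r^2)\,dx\le\varepsilon,\qquad t\ge0.$$
\end{thm}

For general data, let $X$ be the space of axi-symmetric functions for which
$$\|f\|_X:=\|f\|_{L^1(\R^3)}+\|f\|_{L^2(\R^3)}+\|r^2f\|_{L^1(\R^3)}<\infty .$$

\begin{thm}\label{thm_main}
There is an absolute constant $C_0$ with the following property. Let $0<\delta\le1$, and let $\xi_0\ge0$ be axi-symmetric with
\begin{equation}\label{bounded}
\xi_0,\ r\xi_0\in L^\infty(\R^3)
\end{equation}
and $\|\xi_0-\xi_H\|_X\le\delta$. Then the solution of \eqref{euler} obeys
$$\inf_{\tau\in\R}\|\xi(\cdot+\tau e_z,t)-\xi_H\|_X\le C_0\,\delta^{1/12},\qquad t\ge0.$$
In particular, the left-hand side is at most $\varepsilon$ when $\delta\le(\varepsilon/C_0)^{12}$.
\end{thm}

\begin{rem}
As in \cite{Choi}, condition \eqref{bounded} serves only to single out the solution, and no bound on these two norms enters the estimate. The stability statements of \cite{Choi} and \cite{AW} give no rate. We do not claim that the exponent $1/12$ is optimal, and we do not treat the other norms considered in \cite{AW}.
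\end{rem}

\subsection{Ideas of proof}\ \\

Regard $r$ as the distance to an axis in $\R^5$. Then the impulse becomes the mass, the kinetic energy becomes the interaction energy with kernel $|y|^{-3}$, and $\xi_H$ becomes the unit ball. This change of dimension is classical; see Ni \cite{Ni} and \cite{AF}. We write
$$|y|^{-3}=k(y)+\tfrac3{64}\,q(y),\qquad q(y)=(4-|y|^2)_+ .$$
The kernel $k$ is still radially non-increasing, so the ball maximizes its energy by the Riesz inequality. Thus only the deficit for $q$ has to be estimated. This splitting is an idea of Yan--Yao \cite{YY}.

Without the truncation in $q$, the energy would reduce to the moment of inertia about the center of mass. The truncation matters because vorticity can be left arbitrarily far behind the core. To handle it, we use the projection $T$ onto the unit ball, which satisfies
$$q(y-y')\le 4-|T(y)-T(y')|^2,$$
with equality when both points are in the ball. We place the origin so that $T$ has mean zero. The cross term on the right then integrates to zero, and what remains measures how much of the ball is unfilled. This is Lemma \ref{lem_q}, the main new point. It needs no information about the support and no distinction of cases.

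The passage to dynamics is brief. We remove the part of $\xi$ above height $1$, which carries little energy. The inequality then shows that $\xi$ nearly fills a unit ball, and the conservation laws leave almost nothing outside that ball.

\subsection{Other stability inequalities}\ \\

Quantitative forms of the Riesz inequality for Newtonian and Riesz energies are due to Burchard--Chambers \cite{BC}, Fusco--Pratelli \cite{FP}, Frank--Lieb \cite{FL} and Yan--Yao \cite{YY}. After the passage to $\R^5$, an inequality of this kind could be quoted in place of our Lemmas \ref{lem_riesz} and \ref{lem_q}, but its proof would then be part of the argument. The most elementary one, in \cite{YY}, treats general densities. It separates a spread-out case from a concentrated case and, in the latter, moves the distant mass into a fixed ball. Our projection makes these steps unnecessary. The origin we choose is a vector version of Huber's robust mean \cite{Huber}; a truncated barycenter is also used in \cite{AKN} for the Faber--Krahn inequality.

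Section \ref{sec_pre} recalls the standard facts we need. In Section \ref{sec_stab} we state the energy inequality (Theorem \ref{thm_energy}) and deduce Theorems \ref{thm_main} and \ref{thm_patch} from it. The inequality is proved in Section \ref{sec_energy}.

\section{Preliminaries}\label{sec_pre}

We write $\|\cdot\|_p=\|\cdot\|_{L^p(\R^3)}$ and $s_+=\max\{s,0\}$. The symbols $C$ and $\lesssim$ involve absolute constants only. Note that $\|f\|_{3/2}\le\|f\|_1+\|f\|_2$ and $\|r^2\xi_H\|_1=8\pi/15\in(1,2)$.

\subsection{Kinetic energy}\ \\

Let $f\in X$. The field $\omega=rfe_\theta$ is divergence free, and H\"older's inequality with $\frac56=\frac12+\frac13$ gives $\|\omega\|_{6/5}^2\le\|r^2f\|_1\|f\|_{3/2}$. The kinetic energy therefore has the usual representation
\begin{equation}\label{energy}
E[f]:=\frac12\|\mathcal K[f]\|_2^2=\frac1{8\pi}\iint_{\R^3\times\R^3}\frac{\omega(x)\cdot\omega(x')}{|x-x'|}\,dx\,dx' .
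\end{equation}
By the Hardy--Littlewood--Sobolev inequality \cite[Theorem 4.3]{LL}, the integral converges absolutely and is bounded by $C\|\omega\|_{6/5}^2$. Hence $N[f]:=E[f]^{1/2}$, which satisfies the triangle inequality because $\mathcal K$ is linear, obeys
\begin{equation}\label{hls}
N[f]\lesssim\|r^2f\|_1^{1/2}\|f\|_{3/2}^{1/2}\le\|f\|_X .
\end{equation}

\subsection{Global weak solutions: Ukhovskii--Yudovich (1968)}\ \\

Let $0\le\xi_0\in X$ satisfy \eqref{bounded}. Then \eqref{euler} has a unique global weak solution with $u\in L^2$ and $\omega\in L^1\cap L^\infty$, uniformly on bounded time intervals \cite{UY,SR,Dan}. This is the solution meant in \cite{Choi} and in our theorems. It is axi-symmetric, it is transported by the volume-preserving flow of $u$, and it conserves energy and impulse (see \cite[Theorems 2, 3]{NS} and the discussion following them). Thus, for all $t\ge0$,
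\begin{equation}\label{cons}
\begin{gathered}
\xi(t)\ge0\ \text{ has the same distribution function as }\xi_0,\\
E[\xi(t)]=E[\xi_0],\qquad \|r^2\xi(t)\|_1=\|r^2\xi_0\|_1 .
\end{gathered}
\end{equation}
For the last identity, note that $\frac{d}{dt}\int r^2\xi\,dx=2\int(u\times\omega)\cdot e_z\,dx=0$, since $u\times\omega=\frac12\nabla|u|^2-\operatorname{div}(u\otimes u)$ and $u\in H^1$. We use nothing about the solution besides \eqref{cons}.

\section{Energy inequality and stability}\label{sec_stab}

\subsection{Theorem \ref{thm_energy}: lower bound for the energy deficit}\ \\

\begin{thm}\label{thm_energy}
Let $\zeta\in X$ satisfy $0\le\zeta\le1$ and $\|r^2\zeta\|_1\le\|r^2\xi_H\|_1$. Then there is $\tau\in\R$ such that
$$E[\xi_H]-E[\zeta]\ge\frac1{320}\int_B r^2(1-|x|^2)\big(1-\zeta(x+\tau e_z)\big)\,dx .$$
In particular, $E[\zeta]\le E[\xi_H]$.
\end{thm}

We postpone the proof to Section \ref{sec_energy}.

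\subsection{Proof of nonlinear stability (Theorems \ref{thm_main}, \ref{thm_patch})}\ \\

\begin{proof}[Proof of Theorem \ref{thm_main}]
Fix $t\ge0$ and write $\xi=\xi(t)$.

\medskip
\noindent$\bullet$ Step 1 - Truncation. Decompose
$$\xi=(1+\delta)\zeta+g,\qquad \zeta=\frac{\min\{\xi,1\}}{1+\delta},\qquad g=(\xi-1)_+ .$$
By \eqref{cons}, $\|r^2\xi\|_1\le\|r^2\xi_H\|_1+\delta\le(1+\delta)\|r^2\xi_H\|_1$, so Theorem \ref{thm_energy} applies to $\zeta$. In particular $N[\zeta]\le N[\xi_H]$. Again by \eqref{cons}, and since $\xi_H\le1$,
$$\|r^2g\|_1\le\|r^2\xi\|_1\le3,\qquad \|g\|_{3/2}=\|(\xi_0-1)_+\|_{3/2}\le\|\xi_0-\xi_H\|_{3/2}\le\delta .$$
Thus \eqref{hls} gives $N[g]\lesssim\delta^{1/2}$ and $N[\xi_0-\xi_H]\lesssim\delta$. Conservation of energy now yields
$$N[\xi_H]\le N[\xi]+C\delta\le(1+\delta)N[\zeta]+C\delta^{1/2}\le N[\zeta]+C\delta^{1/2}.$$
Multiplying $N[\xi_H]-N[\zeta]\lesssim\delta^{1/2}$ by $N[\xi_H]+N[\zeta]\le2N[\xi_H]$, we get
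\begin{equation}\label{deficit}
E[\xi_H]-E[\zeta]\lesssim\delta^{1/2}.
\end{equation}

\medskip
\noindent$\bullet$ Step 2 - A unit ball is nearly filled. Translations along the axis preserve \eqref{cons}, so we may assume that Theorem \ref{thm_energy} holds for $\zeta$ with $\tau=0$. Put
$$h=(\xi_H-\xi)_+,\qquad p=r^2(1-|x|^2).$$
Then $h=0$ outside $B$, and $0\le h\le1-\zeta\le1$ in $B$. By Theorem \ref{thm_energy} and \eqref{deficit}, $\int_Bph\,dx\lesssim\delta^{1/2}$. Since $dx=2\pi r\,dr\,dz$, we have $\int_Bp^{-1/2}dx=2\pi^2$, and H\"older's inequality gives
\begin{equation}\label{hole}
\|h\|_1\le\Big(\int_Bph\,dx\Big)^{1/3}\Big(\int_Bp^{-1/2}\,dx\Big)^{2/3}\lesssim\delta^{1/6}.
\end{equation}

\medskip
\noindent$\bullet$ Step 3 - Conclusion. Pointwise,
$$|\xi-\xi_H|=\xi-\xi_H+2h,\qquad (\xi-\xi_H)^2\le\xi^2-\xi_H^2+2h .$$
We integrate these relations and use \eqref{cons} together with $r\le1$ in $B$:
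\begin{align*}
\int(1+r^2)|\xi-\xi_H|\,dx&\le\int(1+r^2)(\xi_0-\xi_H)\,dx+4\|h\|_1\le\delta+4\|h\|_1,\\
\|\xi-\xi_H\|_2^2&\le\|\xi_0\|_2^2-\|\xi_H\|_2^2+2\|h\|_1\le C\delta+2\|h\|_1 .
\end{align*}
By \eqref{hole}, $\|\xi-\xi_H\|_X\lesssim\delta^{1/12}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_patch}]
The function $\xi_0=1_{A_0}$ satisfies \eqref{bounded} and $\|\xi_0-\xi_H\|_X\le\delta+\delta^{1/2}$. Apply Theorem \ref{thm_main}.
\end{proof}

\section{Proof of the energy inequality}\label{sec_energy}

Let $U$ be the unit ball of $\R^5$ and $m=|U|=8\pi^2/15$. For a kernel $k$ and a function $\rho\ge0$ on $\R^5$, set
$$I_k[\rho]=\iint_{\R^5\times\R^5}k(y-y')\rho(y)\rho(y')\,dy\,dy',\qquad D[\rho]=I_{|\cdot|^{-3}}[\rho].$$

\subsection{Passage to five dimensions}\ \\

Write $y=(\bar y,y_5)\in\R^4\times\R$. For an axi-symmetric $f=f(r,z)$, define $f^\sharp(y)=f(|\bar y|,y_5)$. Thus $\xi_H^\sharp=1_U$.

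\begin{lem}\label{lem_lift}
For $0\le f\in X$,
$$\int_{\R^5}f^\sharp\,dy=\pi\int_{\R^3}r^2f\,dx,\qquad D[f^\sharp]=16\pi^3E[f].$$
\end{lem}

\begin{proof}
The first identity follows from $dy=2\pi^2r^3\,dr\,dz$ and $dx=2\pi r\,dr\,dz$. For the second, let $\ell=(r^2+r'^2-2rr'\cos\vartheta+(z-z')^2)^{1/2}$. This is $|x-x'|$ when $\vartheta=\theta-\theta'$, and it is $|y-y'|$ when $\vartheta$ is the angle between $\bar y$ and $\bar y'$. The latter angle has measure $4\pi\sin^2\vartheta\,d\vartheta$ on $S^3$. Writing $d\mu=f(r,z)f(r',z')\,dr\,dz\,dr'dz'$ and using \eqref{energy}, we find
$$E[f]=\frac12\int(rr')^2\int_0^\pi\frac{\cos\vartheta}{\ell}\,d\vartheta\,d\mu,\qquad
D[f^\sharp]=8\pi^3\int(rr')^3\int_0^\pi\frac{\sin^2\vartheta}{\ell^3}\,d\vartheta\,d\mu .$$
For $(r,z)\ne(r',z')$, an integration by parts gives
$$\int_0^\pi\frac{\cos\vartheta}{\ell}\,d\vartheta=rr'\int_0^\pi\frac{\sin^2\vartheta}{\ell^3}\,d\vartheta,$$
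which proves the claim.
\end{proof}

\subsection{Decreasing kernels: Riesz (1930)}\ \\

We use the Riesz rearrangement inequality \cite[Theorem 3.7]{LL} in the following form. If $k\ge0$ is radial, non-increasing and tends to $0$ at infinity, and $0\le\rho\in L^1(\R^5)$, then $I_k[\rho]\le I_k[\rho^*]$. Here $\rho^*$ is the radial non-increasing function with the same distribution function as $\rho$. The next lemma is a standard consequence.

\begin{lem}\label{lem_riesz}
Let $k$ be radial and non-increasing with $0\le k\le|y|^{-3}$. If $0\le\rho\le1$ and $\int\rho\,dy\le m$, then $I_k[\rho]\le I_k[1_U]$.
\end{lem}

\begin{proof}
Let $v\ge0$ be bounded, radial and non-increasing, with value $v_1$ on $\partial U$. Then $(1_U-\rho^*)(v-v_1)\ge0$, so
$$\int(1_U-\rho^*)v\,dy\ge v_1\int(1_U-\rho^*)\,dy\ge0 .$$
The bounded functions $k*\rho^*$ and $k*1_U$ are of this kind. Indeed, by the layer-cake formula they are superpositions of convolutions of indicators of centered balls, and the overlap of two balls does not grow as their centers move apart. Therefore
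$$I_k[\rho]\le\int\rho^*(k*\rho^*)\le\int1_U(k*\rho^*)=\int\rho^*(k*1_U)\le I_k[1_U].\qedhere$$
\end{proof}

\subsection{Projection onto the ball}\ \\

\begin{lem}\label{lem_q}
Let $q(y)=(4-|y|^2)_+$. If $0\le\rho\le1$, $\int\rho\,dy\le m$ and $\rho(-\bar y,y_5)=\rho(\bar y,y_5)$, then there is $\tau\in\R$ such that
$$I_q[1_U]-I_q[\rho]\ge2m\int_U(1-|y|^2)\big(1-\rho(y+\tau e_5)\big)\,dy .$$
\end{lem}

\begin{proof}
Put $M=\int\rho\,dy$ and
$$T(y)=\frac{y}{\max\{1,|y|\}},\qquad w(y)=1-|T(y)|^2=(1-|y|^2)_+ .$$
The map $T$ is the nearest-point projection onto the convex set $\overline U$, so $|T(y)-T(y')|\le\min\{|y-y'|,2\}$. Hence
\begin{equation}\label{key}
q(y-y')\le4-|T(y)-T(y')|^2=2+w(y)+w(y')+2\,T(y)\cdot T(y'),
\end{equation}
with equality for $y,y'\in U$.

Consider the vector $\int T(y-\tau e_5)\rho(y)\,dy$. Its first four components vanish by symmetry. By dominated convergence, the fifth is continuous in $\tau$ and tends to $\mp M$ as $\tau\to\pm\infty$, so it vanishes for some $\tau$. Replacing $\rho$ by $\rho(\cdot+\tau e_5)$, we may assume $\int T\rho\,dy=0$. Integrating \eqref{key} against $\rho(y)\rho(y')$ now gives
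$$I_q[\rho]\le2M^2+2M\int w\rho\,dy\le2m^2+2m\int w\rho\,dy .$$
For $1_U$ in place of $\rho$, both inequalities are equalities: $I_q[1_U]=2m^2+2m\int w\,dy$. Subtracting completes the proof.
\end{proof}

\subsection{Proof of the deficit bound (Theorem \ref{thm_energy})}\ \\

\begin{proof}[Proof of Theorem \ref{thm_energy}]
Let $\rho=\zeta^\sharp$. Then $0\le\rho\le1$, $\rho$ is even in $\bar y$, and $\int\rho\,dy\le m$ by Lemma \ref{lem_lift}. The kernel
$$k(y)=|y|^{-3}-\tfrac3{64}\,q(y)$$
equals $|y|^{-3}$ for $|y|\ge2$, and its radial derivative at $|y|=s<2$ is $-3s^{-4}+\frac3{32}s<0$. So $k$ is positive and decreasing. Lemmas \ref{lem_riesz} and \ref{lem_q} give, for some $\tau\in\R$,
$$D[1_U]-D[\rho]\ge\frac3{64}\big(I_q[1_U]-I_q[\rho]\big)\ge\frac{\pi^2}{20}\int_U(1-|y|^2)\big(1-\rho(y+\tau e_5)\big)\,dy .$$
By Lemma \ref{lem_lift}, the left-hand side is $16\pi^3(E[\xi_H]-E[\zeta])$ and the last integral is $\pi\int_Br^2(1-|x|^2)(1-\zeta(x+\tau e_z))\,dx$. Dividing by $16\pi^3$ proves the theorem.
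\end{proof}

\begin{thebibliography}{99}

\bibitem{AW} K. Abe and K. Woo, \emph{The Kelvin--Hicks formula from the energy--Casimir principle}, arXiv:2611.32919 (2026).

\bibitem{AKN} M. Allen, D. Kriventsov and R. Neumayer, \emph{Quantitative resolvent and eigenfunction stability for the Faber--Krahn inequality}, arXiv:2504.13053 (2025).

\bibitem{AF} C. J. Amick and L. E. Fraenkel, \emph{The uniqueness of Hill's spherical vortex}, Arch. Rational Mech. Anal. 92 (1986), 91--119.

\bibitem{Ben} T. B. Benjamin, \emph{The alliance of practical and analytical insights into the nonlinear problems of fluid mechanics}, Lecture Notes in Math. 503, Springer, 1976, 8--29.

\bibitem{BC} A. Burchard and G. R. Chambers, \emph{Geometric stability of the Coulomb energy}, Calc. Var. Partial Differential Equations 54 (2015), 3241--3250.

\bibitem{Bur} G. R. Burton, \emph{Vortex-rings of prescribed impulse}, Math. Proc. Cambridge Philos. Soc. 134 (2003), 515--528.

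\bibitem{Choi} K. Choi, \emph{Stability of Hill's spherical vortex}, Comm. Pure Appl. Math. 77 (2024), 52--138; arXiv:2011.06808.

\bibitem{Dan} R. Danchin, \emph{Axisymmetric incompressible flows with bounded vorticity}, Russian Math. Surveys 62 (2007), 475--496.

\bibitem{FL} R. L. Frank and E. H. Lieb, \emph{Proof of spherical flocking based on quantitative rearrangement inequalities}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 22 (2021), 1241--1263.

\bibitem{FT} A. Friedman and B. Turkington, \emph{Vortex rings: existence and asymptotic estimates}, Trans. Amer. Math. Soc. 268 (1981), 1--37.

\bibitem{FP} N. Fusco and A. Pratelli, \emph{Sharp stability for the Riesz potential}, ESAIM Control Optim. Calc. Var. 26 (2020); arXiv:1909.11441.

\bibitem{Hill} M. J. M. Hill, \emph{On a spherical vortex}, Philos. Trans. Roy. Soc. London Ser. A 185 (1894), 213--245.

\bibitem{Huber} P. J. Huber, \emph{Robust estimation of a location parameter}, Ann. Math. Statist. 35 (1964), 73--101.

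\bibitem{LL} E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., Graduate Studies in Mathematics 14, Amer. Math. Soc., 2001.

\bibitem{Lions} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, part 1}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 109--145.

\bibitem{Ni} W.-M. Ni, \emph{On the existence of global vortex rings}, J. Analyse Math. 37 (1980), 208--247.

\bibitem{NS} C. Nobili and C. Seis, \emph{Renormalization and energy conservation for axisymmetric fluid flows}, Math. Ann. 382 (2022), 1--36; arXiv:1906.07400.

\bibitem{SR} X. Saint Raymond, \emph{Remarks on axisymmetric solutions of the incompressible Euler system}, Comm. Partial Differential Equations 19 (1994), 321--334.

\bibitem{UY} M. R. Ukhovskii and V. I. Yudovich, \emph{Axially symmetric flows of ideal and viscous fluids filling the whole space}, J. Appl. Math. Mech. 32 (1968), 52--61.

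\bibitem{YY} X. Yan and Y. Yao, \emph{Sharp stability for the interaction energy}, Arch. Ration. Mech. Anal. 246 (2022), 603--629; arXiv:2008.07502.

\end{thebibliography}

\end{document}
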